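\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pst}{\textup{(P$_*$)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand*{\thetheorem}{\Roman{theorem}}
\newtheorem*{main}{Main Results}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\title{A short proof of deformational rigidity\\ for Liouville metrics on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henheik proved, for a large class of conformal deformations of a Liouville metric on the torus, that the survival of rational invariant tori forces the deformed metrics to be Liouville. We give a short and elementary proof which covers all cases of this theorem, in all dimensions, at once. It rests on one integration by parts in the Hamilton--Jacobi equation, carried out in the original coordinates. The proof also removes the analyticity hypothesis that was needed for metrics far from the flat one.
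\\[2mm]
\textbf{AMS Classes (2020):} 37J35, 37J40, 53D25, 70H06, 70H20.
\end{abstract}

\section{Introduction}\label{sec:intro}
Consider on $\T^2=\R^2/\Z^2$ the family of metrics
\begin{equation}\label{eq:metric}
\D s_\eps^2=\big(f_1(x^1)+f_2(x^2)+\eps\lambda(x^1,x^2)\big)\,\big((\D x^1)^2+(\D x^2)^2\big)\,,
\end{equation}
where $f_1,f_2>0$ and $\lambda$ are of class $C^2$. For $\eps=0$ this is a \emph{Liouville metric}, and its geodesic flow is integrable by separation of variables. The same holds for small $\eps\ne0$ if $\lambda$ is \emph{separable}, that is, a sum of a function of $x^1$ and a function of $x^2$. An old conjecture predicts that every integrable metric on $\T^2$ is of Liouville type. One therefore expects separable $\lambda$ to be the only ones for which the invariant tori of the unperturbed flow survive.

Henheik \cite{H} confirmed this for a large class of deformations. The purpose of this paper is to give a simpler proof of his theorem. Informally, we show the following; the precise statement is Theorem~\ref{thm:main}.

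\begin{main}
Write $f_i=\min f_i+\mu_iV_i$, with a fixed profile $V_i$ and an amplitude $\mu_i\ge0$. Suppose that the deformation \eqref{eq:metric} preserves the rational invariant tori, and that $\lambda$ is a trigonometric polynomial in each variable $x^i$ for which $f_i$ is not constant. Then $\lambda$ is separable in each of the following situations:
\begin{itemize}
\item[(i)] both $f_1$ and $f_2$ are constant;
\item[(ii)] the amplitudes lie below an explicit threshold;
\item[(iii)] the amplitudes of the non-constant $f_i$ avoid a certain null set.
\end{itemize}
The same is true on $\T^d$ for every $d\ge2$.
\end{main}

In \cite{H}, item (iii) requires analytic profiles. Here $C^2$ is enough.

Resonant tori have been used to constrain Fourier coefficients since Poincar\'e \cite{Po}. The plan of turning these constraints into a linear system, inverting it near the flat metric and continuing a determinant analytically is the one followed in \cite{H}, and we keep it. The simplification comes from using a different linear system. To each Fourier mode we attach one explicit complex density which is invariant under the flow on a resonant torus. Integrating the Hamilton--Jacobi equation against these densities gives a square system directly. Its entries are explicit integrals, and both its invertibility and its analyticity can be read off from them.

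Section~\ref{sec:results} contains the statements, and Section~\ref{sec:earlier} compares the argument with earlier work. The proofs are in Section~\ref{sec:proofs}, followed by some remarks in Section~\ref{sec:outlook}. Two elementary facts on the unperturbed tori are proved in Appendix~\ref{app:tori}. Beyond calculus and Parseval's identity, we use only the analytic implicit function theorem and the fact that a real-analytic function on a connected open subset of $\R^n$ either vanishes identically or has a zero set of measure zero (see, e.g., \cite{Mi}).

\subsection{Maupertuis principle}
If $e+W>0$, the orbits of $\frac12|p|^2-W(x)$ at energy $e$ project to reparametrized geodesics of $(e+W)|\D x|^2$. Thus \eqref{eq:metric} corresponds to the Hamiltonian \eqref{eq:H} below, with $U=-\lambda$ and $e=\min f_1+\min f_2$. As in \cite{H}, all precise statements are made for the Hamiltonian.

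\section{Main results}\label{sec:results}
Fix $d\ge2$, an energy $e>0$, and functions $V_1,\dots,V_d\in C^2(\T)$ with $\min V_i=0$ and $\max V_i\le\mathcal C_i$, where $\mathcal C_i>0$. For $\mu\in[0,\infty)^d$ and a continuous function $U:\T^d\to\R$ let
\begin{equation}\label{eq:H}
H_\eps(x,p)=\sum_{i=1}^d\Big(\frac{p_i^2}{2}-\mu_iV_i(x^i)\Big)+\eps U(x)\,.
\end{equation}
Every splitting $e=e_1+\dots+e_d$ with $e_i>0$, together with a choice of signs, determines an invariant torus $\{p=P(x)\}$ of $H_0$ with energy $e$. We call it a \emph{rotational torus}. The motion on it is $\dot x=P(x)$, and $P$ and the rotation vector $\omega$ are given by
\begin{equation}\label{eq:torus}
P_i(x^i)=\pm\sqrt{2e_i+2\mu_iV_i(x^i)}\,,\qquad \frac1{\omega_i}=\int_0^1\frac{\D y}{P_i(y)}\,.
\end{equation}

\subsection{Definitions and assumptions}
Let $U_k=\int_{\T^d}U(x)\E^{-2\pi\I k\cdot x}\,\D x$. A vector $k\in\Z^d$ is \emph{mixed} if at least two of its entries are non-zero, and we put
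\[
\mathcal S_{U,0}:=\{k\in\Z^d:\ k\text{ is mixed and }U_k\neq0\}\,.
\]
This set is empty exactly when $U$ is \emph{separable}, i.e.\ a sum of functions of the single coordinates $x^i$. Up to constants the summands are then averages of $U$ over the other coordinates, so they are as regular as $U$.

A function of $\mu$ is called analytic if it has a real-analytic extension near each point of its domain, boundary points included. The following standard fact is proved in Appendix~\ref{app:tori}.

\begin{prop}[Rotational tori]\label{prop:tori}
Let $b\in\R^d$ have no zero entry. For every $\mu\in[0,\infty)^d$ there is exactly one rotational torus of energy $e$ whose rotation vector is a positive multiple of $b$. Its partial energies $e_i$ are analytic in $\mu$.
\end{prop}

We call it the \emph{torus of direction $b$}. Now fix a set $J\subset\{1,\dots,d\}$, possibly empty, of non-flat directions, and an integer $D\ge1$.

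\medskip\noindent
\textbf{1.~Assumption on the Hamiltonian.}
\begin{itemize}
\item[\textbf{(A)}] We have $\mu_i=0$ for $i\notin J$, and $U_k=0$ whenever $|k_i|>D$ for some $i\in J$.
\end{itemize}
Under (A) we regard $\mu$ as a point of $[0,\infty)^J$.

\medskip\noindent
\textbf{2.~Assumption on the preserved tori.}
\begin{itemize}
\item[\textbf{(P$_*$)}] Let $b\in\Z^d$ have no zero entry and be orthogonal to some element of $\mathcal S_{U,0}$, and let $\{p=P(x)\}$ be the torus of direction $b$. Then there are non-zero numbers $\eps_n\to0$, constants $\alpha_n$ and real functions $w_n\in C^1(\T^d)$ with
\begin{equation}\label{eq:HJ}
H_{\eps_n}\big(x,P(x)+\nabla w_n(x)\big)=\alpha_n\,,\qquad \int_{\T^d}|\nabla w_n|^2\,\D x=o(|\eps_n|)\,.
\end{equation}
\end{itemize}
This is imposed only at the one value of $\mu$ under consideration.

\begin{rmk}[The hypotheses of \cite{H}]\label{rmk:P}
Assumption (P) of \cite{H}, and its version (P$'$) in higher dimensions, concern the same tori.\footnote{We use the numbering of the arXiv version of \cite{H}. As in the proofs in \cite[Section~4]{H}, the torus labelled by $b$ is the one with rotation vector proportional to $b$, and $b$ ranges over vectors orthogonal to \emph{some} mode of $U$. Its orientation plays no role, since \eqref{eq:HJ} is invariant under $(P,w_n)\mapsto(-P,-w_n)$.} They include that, along a sequence $\eps_n\to0$, the Hamilton--Jacobi equation in the cohomology class of the torus has a solution
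\begin{equation}\label{eq:expansion}
u_\eps=u^{(0)}+\eps u^{(1)}+O(\eps^2)\qquad\text{in }C^{1,1}(\T^d)\,.
\end{equation}
The leading term describes the unperturbed torus (this is automatic, see Appendix~\ref{app:leading}). So $w_n=u_{\eps_n}-u^{(0)}$ satisfies \eqref{eq:HJ}, even with $O(\eps_n^2)$ in place of $o(|\eps_n|)$. Hence (P) and (P$'$) imply \Pst.
\end{rmk}

\subsection{Results}
We say that the amplitude $\mu_i$ is \emph{small} if
\begin{equation}\label{eq:small}
\mu_i\le\tilde\mu_i:=\frac{e}{7\,d^3D^3N\,\mathcal C_i}\,,\qquad\text{where}\quad N:=(2D+1)^d\,.
\end{equation}

\begin{theorem}\label{thm:main}
There is a set $\mathcal E\subset[0,\infty)^J$, independent of $U$, such that every $U$ satisfying \textup{(A)} and \Pst{} at some $\mu\notin\mathcal E$ is separable, and such that the following holds.
\begin{itemize}
\item[(a)] If all $\mu_i$ are small, then $\mu\notin\mathcal E$.
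\item[(b)] Let $\emptyset\ne K\subset J$, and fix small values of $\mu_i$ for $i\in J\setminus K$. Then the points $(\mu_i)_{i\in K}$ for which $\mu\in\mathcal E$ form a null set in $[0,\infty)^K$. This set is at most countable if $|K|=1$.
\end{itemize}
\end{theorem}

By Remark~\ref{rmk:P}, this contains all four main theorems of \cite{H}. One takes for $D$ the largest degree of $U$ in the non-flat variables (or $1$, if there is no positive degree) and specializes as follows.
\begin{center}
\begin{tabular}{l|l|l}
Result in \cite{H} & Setting & Part of Theorem~\ref{thm:main}\\ \hline
Theorem I & $d=2$, $J=\emptyset$ & (a)\\
Theorem II (a) & $d=2$, $J=\{2\}$ & (a)\\
Theorem II (b) & $d=2$, $J=\{2\}$ & (b) with $K=\{2\}$\\
Theorem III (a) & $d=2$, $J=\{1,2\}$ & (a)\\
Theorem III (b), (c) & $d=2$, $J=\{1,2\}$ & (b) with $K=\{2\}$, $K=\{1,2\}$\\
Theorem IV & $J=\{i>d_{\rm flat}\}$ & (b) with $K=\{i>d-d_{\rm anlyt}\}$,\\
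 & & or (a) if $d_{\rm anlyt}=0$
\end{tabular}
\end{center}
The thresholds \eqref{eq:small} depend on the same data as those in \cite{H}.\footnote{In \cite[Theorem III (b)]{H} the threshold for $\mu_1$ is printed with the argument $\mathcal C_2$. We read this as $\mathcal C_1$, in agreement with its proof and with \cite[Theorem IV]{H}.} We do not need analyticity of the $V_i$, Morse conditions, or absolute convergence of the Fourier series of $U$.

If the exceptional set is allowed to depend on $U$, then (A) can be dropped as well.

\begin{theorem}\label{thm:general}
Let $U$ be continuous and not separable.
\begin{itemize}
\item[(a)] For fixed $e>0$, the amplitudes $\mu\in[0,\infty)^d$ at which \Pst{} holds lie in a closed null set that does not contain $0$.
\item[(b)] For every fixed $\mu\in[0,\infty)^d$ and $e_0>0$, Assumption \Pst{} holds for at most finitely many energies $e\ge e_0$.
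\end{itemize}
\end{theorem}

\section{Earlier work on deformational rigidity}\label{sec:earlier}

\subsection{Liouville metrics}
The classification problem for integrable metrics on $\T^2$ is surveyed in \cite[Section~3]{H}. Corsi and Kaloshin \cite{CK} showed that a non-Liouville metric can be integrable on an open part of an energy surface. Henheik, Kaloshin, Li and Vig \cite{HKLV} prove a variant of the theorem of \cite{H} for generic analytic $f_1,f_2$ and length-preserving deformations that are power series in $\eps$, and apply it to spectral rigidity. Their proof relies on the arguments of \cite{H}, and we know of no other approach to the theorem.

Our proof dispenses with three parts of those arguments.
\begin{itemize}
\item In \cite{H} the Hamiltonian is rewritten in action-angle variables and Taylor expanded, and the first variation of Mather's $\alpha$-function is identified by a result of Gomes \cite{Go}. In the original variables the Hamiltonian is quadratic in $p$, so we can use the exact identity \eqref{eq:key}. The constant $\alpha_n$ drops out of it.
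\item In \cite{H} the first-order equation is averaged over closed orbits, the averages are summed over tori, and the resulting functions are shown to be independent by estimating Gram matrices. The flat, the rotationally symmetric and the general metric are treated separately. We use one torus and one scalar equation per Fourier mode, and there are no cases.
\item The matrices in \cite{H} involve the inverse of the angle map $x\mapsto\theta(x)$. Its analyticity in $\mu$ is obtained from Cauchy's formula and Hartogs's theorem, and this is where analytic $V_i$ are needed. We never invert $\theta$. The map $\theta$ itself is analytic in $\mu$ for every $V_i\in C^2$, as was already remarked in \cite[Appendix~C]{H}.
\end{itemize}

\subsection{Twist maps and billiards}
For perturbations of completely integrable twist maps, the vanishing of resonant Fourier coefficients is shown by Arnaud, Massetti and Sorrentino \cite[Lemma~4.1]{AMS}. This corresponds to the case $J=\emptyset$. Our test functions are analogues of the deformed Fourier modes that Avila, De Simoi and Kaloshin \cite{ADK} and Kaloshin and Sorrentino \cite{KS} pair with a deformation of an ellipse. Koval \cite{Ko} uses analytic dependence on the eccentricity to obtain rigidity outside an exceptional set of ellipses. Finally, integrating a Hamilton--Jacobi equation against an invariant measure is a familiar device in weak KAM theory, see e.g.\ \cite{Go}; we apply it with complex densities of total mass zero. No result of these papers is used below.

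\section{Proofs}\label{sec:proofs}
The argument has three steps.
\begin{itemize}
\item[\bf(i)] A preserved resonant torus makes $U$ orthogonal to an explicit function $\phi_k$.
\item[\bf(ii)] For each mixed $k$ we choose such a torus whose angles are close to $x$ for small $\mu$.
\item[\bf(iii)] The orthogonality relations form square linear systems, which are close to the identity for small $\mu$ and analytic for all $\mu$.
\end{itemize}
Integrals without limits are over $\T^d$.

\subsection{Proof of Theorem \ref{thm:main}}
\textbf{\underline{Step (i).}} Given a rotational torus \eqref{eq:torus} and $k\in\Z^d$, put
\begin{equation}\label{eq:phi}
\rho_i:=\frac{\omega_i}{P_i}\,,\qquad \theta^i(x^i):=\int_0^{x^i}\rho_i(y)\,\D y\,,\qquad
\phi_k(x):=\prod_{i=1}^d\rho_i(x^i)\,\E^{-2\pi\I k_i\theta^i(x^i)}\,.
\end{equation}
Each $\rho_i$ is positive and has integral one. Hence $\theta^i(x^i)-x^i$ and $\phi_k$ are periodic, $\int|\phi_k|\,\D x=1$, and
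\begin{equation}\label{eq:orth}
\int_0^1\rho_i\,\E^{2\pi\I m\theta^i}\,\D x^i=\delta_{m,0}\qquad(m\in\Z)\,.
\end{equation}
Since $\rho_iP_i=\omega_i$ is constant, we have $\partial_i(\phi_kP_i)=-2\pi\I k_i\omega_i\phi_k$, and so
\begin{equation}\label{eq:div}
\operatorname{div}(\phi_kP)=-2\pi\I\,(k\cdot\omega)\,\phi_k\,.
\end{equation}

\begin{lem}\label{lem:orth}
Suppose that a rotational torus satisfies \eqref{eq:HJ}. If $k\ne0$ and $k\cdot\omega=0$, then $\int U\phi_k\,\D x=0$.
\end{lem}
\begin{proof}
As $H_0(x,P)=e$, the equation in \eqref{eq:HJ} reads
\[
\eps_nU=(\alpha_n-e)-P\cdot\nabla w_n-\tfrac12|\nabla w_n|^2\,.
\]
Integrate it against $\phi_k$. The constant contributes nothing by \eqref{eq:orth}. Neither does the linear term, by an integration by parts and \eqref{eq:div}. What remains is
\begin{equation}\label{eq:key}
\int U\phi_k\,\D x=-\frac1{2\eps_n}\int|\nabla w_n|^2\phi_k\,\D x\,,
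\end{equation}
and the right side tends to zero because $\phi_k$ is bounded.
\end{proof}

\noindent
\textbf{\underline{Step (ii).}} Let $k$ be mixed, and let $r$ be the first index at which $|k_r|$ is maximal. Define $b=b(k)\in\mathbb Q^d$ by
\[
b_i:=\begin{cases}1&\text{if }k_i\ge0\\-1&\text{if }k_i<0\end{cases}\quad(i\ne r)\,,\qquad\quad b_r:=-\frac1{k_r}\sum_{i\ne r}|k_i|\,.
\]
For $d=2$ this is just a multiple of $(k_2,-k_1)$. We have $b\cdot k=0$ and $1/|k_r|\le|b_r|\le d-1$. In particular, $b$ has no zero entry and $|b|\le d$.

\emph{From now on, $\phi_k$ is always formed with the torus of direction $b(k)$.} A positive multiple of $b(k)$ is an integer vector, so Lemma~\ref{lem:orth} shows that \Pst{} implies
\begin{equation}\label{eq:moments}
\int U\phi_k\,\D x=0\qquad\text{for all }k\in\mathcal S_{U,0}\,.
\end{equation}

Let $\mu\in[0,\infty)^J$, and let $\Lambda$ be the set of mixed $k$ with $|k_i|\le D$ for all $i\in J$.

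\begin{lem}\label{lem:angle}
For $k\in\Lambda$, the angles of the torus of direction $b(k)$ satisfy $\theta^i(x^i)=x^i$ for $i\notin J$, and
\[
|\theta^i(x^i)-x^i|\le d^2D^2\,\frac{\mathcal C_i\mu_i}{e}\qquad\text{for }i\in J\,.
\]
\end{lem}
\begin{proof}
If $i\notin J$, then $\rho_i=1$. For every $i$, the number $|\omega_i|$ is the harmonic mean of $|P_i|$, so both $\omega_i^2$ and $P_i^2$ lie in $[2e_i,\,2e_i+2\mathcal C_i\mu_i]$. Using $|1-t|\le|1-t^2|$ for $t=P_i/\omega_i>0$, we get
\[
|\theta^i(x^i)-x^i|\le\int_0^1|\rho_i-1|\,\D y=\int_0^1\rho_i\,\Big|1-\frac{P_i}{\omega_i}\Big|\,\D y\le\frac{2\mathcal C_i\mu_i}{\omega_i^2}\,.
\]
Moreover $|\omega|^2\ge\sum_j2e_j=2e$. For $i\in J$ we have $|b_i|\ge1/D$, and therefore $\omega_i^2=|\omega|^2b_i^2/|b|^2\ge2e/(dD)^2$.
\end{proof}

\noindent
\textbf{\underline{Step (iii).}} For $k\in\Lambda$ and $\ell\in\Z^d$ let
\begin{equation}\label{eq:M}
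M_{k\ell}(\mu):=\int\E^{2\pi\I\ell\cdot x}\phi_k\,\D x=\prod_{i=1}^d\int_0^1\rho_i\,\E^{2\pi\I(\ell_ix^i-k_i\theta^i)}\,\D x^i\,.
\end{equation}
A \emph{block} is a non-empty set $S\subset\Lambda$ whose elements agree in all coordinates outside $J$. There are countably many blocks, and each has at most $N$ elements. We define
\[
\Delta_S(\mu):=\det\big(M_{k\ell}(\mu)\big)_{k,\ell\in S}\,,\qquad
\mathcal E:=\bigcup_{S\text{ block}}\{\mu:\Delta_S(\mu)=0\}\,.
\]

\emph{Separability outside $\mathcal E$.} Let $U$ satisfy (A) and \Pst{} at $\mu$, and suppose that it is not separable. Pick an element of $\mathcal S_{U,0}$, and let $S$ consist of all elements of $\mathcal S_{U,0}$ that agree with it outside $J$. By (A), $S$ is a block. Let $k\in S$. By \eqref{eq:orth}, the $i$-th factor in \eqref{eq:M} vanishes if $i\notin J$ and $\ell_i\ne k_i$. It also vanishes if $\ell_i=0\neq k_i$, and such an index $i$ exists whenever $\ell$ is not mixed. Thus $M_{k\ell}U_\ell=0$ for $\ell\notin S$, and \eqref{eq:moments} and Parseval's identity give
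\[
0=\int U\phi_k\,\D x=\sum_{\ell\in S}M_{k\ell}(\mu)\,U_\ell\qquad\text{for all }k\in S\,.
\]
The vector $(U_\ell)_{\ell\in S}$ is non-zero. Hence $\Delta_S(\mu)=0$, that is, $\mu\in\mathcal E$.

\medskip
\emph{Part (a).} Let $k,\ell\in\Lambda$, and let $\theta$ be the angles used in $\phi_k$. By \eqref{eq:orth} we have $\int\E^{2\pi\I\ell\cdot\theta}\phi_k\,\D x=\delta_{k\ell}$. If all $\mu_i$ are small, Lemma~\ref{lem:angle} and \eqref{eq:small} therefore yield
\[
|M_{k\ell}-\delta_{k\ell}|\le\int\big|\E^{2\pi\I\ell\cdot x}-\E^{2\pi\I\ell\cdot\theta}\big|\,|\phi_k|\,\D x
\le2\pi D\sum_{i\in J}d^2D^2\,\frac{\mathcal C_i\mu_i}{e}\le\frac{2\pi}{7N}<\frac1N\,.
\]
So the matrix of each block differs from the identity by less than one in the maximum row sum norm. It is invertible, and $\mu\notin\mathcal E$.

\medskip
\emph{Part (b).} Fix a mixed $k$. By Proposition~\ref{prop:tori}, the $e_i(\mu)$ are positive and analytic. Since $V_i$ is bounded and non-negative, each real parameter has a complex neighborhood on which $e_i(\mu)+\mu_iV_i(y)$ is holomorphic in $\mu$ and has positive real part for all $y\in\T$. The principal inverse square root then has positive real part too, so the integral in \eqref{eq:torus} does not vanish there. By \eqref{eq:torus} and \eqref{eq:phi}, $\phi_k(x)$ is holomorphic in $\mu$ and continuous in $(x,\mu)$ on this neighborhood. Consequently,
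\begin{equation}\label{eq:analytic}
\mu\mapsto\int g\,\phi_k\,\D x\quad\text{is analytic for every }g\in C^0(\T^d)\,.
\end{equation}
In particular, each $\Delta_S$ is analytic. Fix small $\mu_i$ for $i\in J\setminus K$. As a function of the remaining variables, $\Delta_S$ is non-zero near the origin by part (a). Its zero set in $[0,\infty)^K$ is therefore null, and discrete if $|K|=1$. Taking the union over the countably many blocks completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:general}}
Pick $k\in\mathcal S_{U,0}$ and put $F(\mu,e):=\int U\phi_k\,\D x$. Neither \eqref{eq:moments} nor \eqref{eq:analytic} used (A). So $F$ is analytic in $\mu\in[0,\infty)^d$ and vanishes wherever \Pst{} holds. Since $F(0,e)=U_k\ne0$, part (a) follows.

Multiplying $\mu$ and all $e_i$ by $t>0$ multiplies $P$ and $\omega$ by $\sqrt t$ and does not change $\phi_k$. Hence $F(\mu,e)=F(\mu/e,1)$. The function $t\mapsto F(t\mu,1)$ is analytic on $[0,1/e_0]$ and non-zero at $t=0$, so it has finitely many zeros. This is part (b). \qed

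\section{Concluding remarks and outlook}\label{sec:outlook}
The perturbed dynamics entered the proof only through \eqref{eq:key}. We close with two comments on the limits of the method.
\begin{itemize}
\item[(i)] The bound $o(|\eps_n|)$ in \eqref{eq:HJ} cannot be relaxed to $O(|\eps_n|)$. For $d=2$, $\mu=0$ and $\eps>0$ take
\[
U=-\sin^2\big(2\pi(x^1-x^2)\big)\,,\quad P=\pm\sqrt e\,(1,1)\,,\quad w=\frac{\sqrt\eps}{2\pi}\cos\big(2\pi(x^1-x^2)\big)\,.
\]
Then $H_\eps(x,P+\nabla w)=e$ and $\int|\nabla w|^2\,\D x=\eps$, but $U$ is not separable.
\item[(ii)] It is conjectured in \cite{H} that rigidity holds for every Liouville metric and every deformation preserving the rational tori. We do not prove this: the exceptional set in Theorem~\ref{thm:general}~(a) depends on $U$, and different energies in Theorem~\ref{thm:general}~(b) correspond to different metrics. For deformations of the form \eqref{eq:metric}, a natural question is under which regularity assumptions a function orthogonal to all $\phi_k$ with mixed $k$ must be separable. Huang \cite{Hu} recently solved a linear problem of this kind for elliptic billiards.
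\end{itemize}

\appendix
\section{Rotational tori}\label{app:tori}

\subsection{Proof of Proposition \ref{prop:tori}}
The signs in \eqref{eq:torus} have to be those of the $b_i$. The period
\[
T_i(E,\mu_i):=\int_0^1\frac{\D y}{\sqrt{2E+2\mu_iV_i(y)}}
\]
is analytic on $(0,\infty)\times[0,\infty)$, because near each point the integrand is holomorphic in $(E,\mu_i)$ on a neighborhood independent of $y$. It satisfies $\partial_ET_i<0$ and tends to $0$ as $E\to\infty$. It tends to $\infty$ as $E\downarrow0$ by monotone convergence, since $V_i(y)=O((y-y_0)^2)$ near a minimum point $y_0$.

So $1/T_i(\cdot,\mu_i)$ is an increasing diffeomorphism of $(0,\infty)$. Let $E_i(\cdot,\mu_i)$ be its inverse. The condition $\omega=sb$ with $s>0$ means $e_i=E_i(s|b_i|,\mu_i)$, and the energy constraint becomes
\[
\sum_{i=1}^dE_i(s|b_i|,\mu_i)=e\,.
\]
The left side is again an increasing diffeomorphism of $(0,\infty)$ in $s$, so there is exactly one solution $s(\mu)$. By the analytic implicit function theorem, $E_i$ and then $s(\mu)$ are analytic. \qed

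\subsection{The leading term in \texorpdfstring{\eqref{eq:expansion}}{the expansion}}\label{app:leading}
The cohomology class of a rotational torus is $c=\int P\,\D x$, and the functions in \eqref{eq:expansion} solve $H_\eps(x,c+\nabla u_\eps)=\mathrm{const}$. We check that $c+\nabla u^{(0)}=P$, as was used in Remark~\ref{rmk:P}.

Since $P_i$ depends only on $x^i$, the field $P-c$ is a gradient. Thus $c+\nabla u^{(0)}=P+\nabla v$ for some $v\in C^1(\T^d)$. Letting $\eps_n\to0$ shows that $P\cdot\nabla v+\frac12|\nabla v|^2$ is constant, and evaluation at a maximum of $v$ shows that the constant is zero. Integrating against $\phi_0$ from \eqref{eq:phi} and using \eqref{eq:div} gives $\int|\nabla v|^2\phi_0\,\D x=0$. As $\phi_0>0$, we conclude that $\nabla v=0$. \qed

\end{document}
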